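\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\KK{{\mathbb K}}
\def\calP{{\mathcal P}}
\def\Sp{\Sigma^+}
\def\form#1#2{\langle #1,\,#2\rangle}

\begin{document}

\title{Dihedrality of cyclic quadratic operads with one operation
via the Klein four-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Markl and Remm showed that a cyclic quadratic operad with one generating
operation is necessarily dihedral. Their proof depends on the
decomposition of a twelve-dimensional representation of the symmetric
group on four letters into irreducibles.

We deduce the theorem from a four-term identity: the average of a relation
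over the Klein four-group equals the average of that relation and its
opposite. The argument uses no representation theory and treats all types
of operations at once. It works in every characteristic other than~$2$,
and we show that in characteristic~$2$ the theorem fails.
\end{abstract}

\noindent
\begin{tabular}{@{}ll}
{\bf Contents:}
& \ref{sec:ex}. An example to start with -- page~\pageref{sec:ex}\\
& \ref{sec:main}. Cyclicity and dihedrality -- page~\pageref{sec:main}\\
& \ref{sec:more}. A partial converse and counterexamples
  -- page~\pageref{sec:more}
\end{tabular}

\section*{Introduction}

Except in Example~\ref{ex:two}, the ground field $\KK$ is any field of
characteristic different from~$2$. From the theory of operads we need only
definitions, for which we refer to~\cite{GK,MSS}. Let $\Gamma(E)$ be the
free operad on a $\Sigma_2$-module $E$ of binary operations. A {\em
quadratic operad\/} is a quotient $\calP=\Gamma(E)/(R)$ by the ideal
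generated by a $\Sigma_3$-submodule $R\subset\Gamma(E)(3)$. It has {\em
one operation\/} if the module $E$ is generated by a single element, which
we write as a product $x\cdot y$. This product may be commutative,
anticommutative, or subject to no symmetry.

The space $R$ may enjoy two further symmetries. The operad is {\em cyclic
quadratic\/}, in the sense of Getzler and Kapranov~\cite{GK}, if $R$ is
stable under exchanging the output with an input. It is {\em dihedral\/},
in the sense of Markl and Remm~\cite{MR}, if $R$ is stable under the
involution $\lambda$ that replaces the product by its opposite. Our
subject is the concluding theorem of~\cite{MR}, Theorem~20 there, which
says that, for one operation and in characteristic~$0$, the first symmetry
forces the second.

The only earlier proof we know is the original one. For a product without
symmetry, it uses polarization to describe the two eigenspaces
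$\Gamma_\pm(E)(3)$ of $\lambda$, quotes from~\cite{GK} their
decompositions into irreducible representations of the symmetric group on
four letters, and observes that no irreducible occurs in both. Complete
reducibility then splits $R$ along the eigenspaces. We replace all these
steps by the formula
\begin{equation}
\label{eq:main}
\lambda u=\frac12\sum_{h\in H}uh\;-\;u,
\quad\mbox{ for } u\in\Gamma(E)(3),
\end{equation}
in which
\[
H:=\{1,\ (01)(23),\ (02)(13),\ (03)(12)\}
\]
is the Klein four-group, permuting the output $0$ and the inputs $1,2,3$.

The formula can be seen in a picture. A monomial of arity $3$, with its
root forgotten, is a planar tree shaped like the letter~{\sf H}, and
$\lambda$ takes it to its mirror image. However the four legs are
labelled, the group $H$ acts on them by the four symmetries of this
letter. Two of these are rotations and give the tree back. The other two
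are reflections and give the mirror image.

The description of cyclic structures by unrooted trees and invariant
bilinear forms is standard and goes back to~\cite{GK}. The contribution of
this note is to single out~(\ref{eq:main}) and to prove it directly. The
whole proof is in Section~\ref{sec:main} and does not rely on the other
two sections.

\section{An example to start with}
\label{sec:ex}

A bilinear form on an algebra is symmetric and {\em invariant\/} if
\begin{equation}
\label{eq:rules}
\form pq=\form qp
\quad\mbox{ and }\quad
\form{p\cdot q}{r}=\form{p}{q\cdot r}.
\end{equation}
Given four elements $x_0,x_1,x_2,x_3$, we abbreviate
\begin{equation}
\label{eq:symbol}
(ab|cd):=\form{x_a\cdot x_b}{x_c\cdot x_d},
\quad\mbox{ for } \{a,b,c,d\}=\{0,1,2,3\}.
\end{equation}

\begin{example}
\label{ex:one}
Suppose that an algebra carries a non-degenerate form
satisfying~(\ref{eq:rules}), and that the expression
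\[
J:=(x_1\cdot x_2)\cdot x_3+(x_2\cdot x_3)\cdot x_1+(x_3\cdot x_1)\cdot x_2
\]
vanishes on it identically. Let us show that so does the opposite
expression
\[
\lambda J=
x_3\cdot(x_2\cdot x_1)+x_1\cdot(x_3\cdot x_2)+x_2\cdot(x_1\cdot x_3).
\]
Pairing $J$ with $x_0$ and permuting the variables by the elements of $H$
gives
\begin{align*}
(12|30)+(23|10)+(31|20)&=0,\\
(03|21)+(32|01)+(20|31)&=0,\\
(30|12)+(01|32)+(13|02)&=0,\\
(21|03)+(10|23)+(02|13)&=0.
\end{align*}
Since the form is symmetric, each column consists of two copies of its top
entry $(ab|cd)$ and two copies of $(ba|dc)$. The four equations therefore
add up to $2\form{x_0}{J}+2\form{x_0}{\lambda J}=0$, and $\lambda J=0$ by
non-degeneracy. The summation was done one column at a time, so the
particular shape of $J$ played no role.
\end{example}

\section{Cyclicity and dihedrality}
\label{sec:main}

We begin by recalling the two actions. Denote by $\Sp_n$ the permutation
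group of $\{0,\ldots,n\}$, with $\Sigma_n$ the stabilizer of~$0$. Let
$\Sp_2$ act on $E$ through the sign homomorphism $\Sp_2\to\Sigma_2$, so
that the $3$-cycles act trivially. This determines the standard cyclic
structure of $\Gamma(E)$, in which $\Sp_n$ relabels the legs of trees, the
root being the leg~$0$.

We use the usual bilinear form notation for this structure,
see~\cite{GK} or~\cite[Section~2.5]{BDLW}. An element $u\in\Gamma(E)(n)$
is written as the formal expression $\form{x_0}{u(x_1,\ldots,x_n)}$,
subject to the rules~(\ref{eq:rules}). The second rule expresses that the
$3$-cycles fix the product. The group $\Sp_n$ acts by permuting the
variables $x_0,\ldots,x_n$, and the rules bring the result back to the
shape $\form{x_0}{u'(x_1,\ldots,x_n)}$. The elements of $H$ are their own
inverses, so left and right conventions make no difference for them.

The second action is given by the involutive automorphism $\lambda$ of the
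operad $\Gamma(E)$ that acts on $E$ as the generator of $\Sigma_2$. It
reverses every product in a monomial.

\begin{definition}[\cite{GK}, {\cite[Definition~16]{MR}}]
The operad $\calP=\Gamma(E)/(R)$ is {\em cyclic quadratic\/} if $R$ is
$\Sp_3$-stable. It is {\em dihedral\/} if $\lambda$ descends to $\calP$.
\end{definition}

Since $\lambda$ is an operad automorphism and the ideal $(R)$ is generated
by its arity~$3$ part $R$, dihedrality means exactly that
$\lambda R\subset R$.

\begin{theorem}
\label{thm:main}
Let $\calP=\Gamma(E)/(R)$ be a quadratic operad with one operation. If
$\calP$ is cyclic quadratic, then it is dihedral.
\end{theorem}

\begin{proof}
As $E$ is generated by the product, $\Gamma(E)(3)$ is spanned by the
monomials $x_i\cdot(x_j\cdot x_k)$ and $(x_k\cdot x_j)\cdot x_i$, with
$\{i,j,k\}=\{1,2,3\}$, and $\lambda$ interchanges these two.
By~(\ref{eq:rules}), in the notation~(\ref{eq:symbol}),
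\[
\form{x_0}{x_i\cdot(x_j\cdot x_k)}=(0i|jk)
\quad\mbox{ and }\quad
\form{x_0}{(x_k\cdot x_j)\cdot x_i}=(i0|kj).
\]
So every monomial has the form $u=(ab|cd)$, with $\lambda u=(ba|dc)$.

Whatever the order of $a,b,c,d$, the elements of $H$ are $1$, $(ab)(cd)$,
$(ac)(bd)$ and $(ad)(bc)$. Hence, by the symmetry of the form,
\[
\sum_{h\in H}uh=(ab|cd)+(ba|dc)+(cd|ab)+(dc|ba)=2u+2\lambda u.
\]
By linearity, (\ref{eq:main}) holds for all $u\in\Gamma(E)(3)$. If $R$ is
$\Sp_3$-stable and $u\in R$, the right-hand side of~(\ref{eq:main}) lies
in $R$. Thus $\lambda R\subset R$.
\end{proof}

We used only that the monomials span $\Gamma(E)(3)$, not that they are
independent. Commutative and anticommutative products therefore need no
separate treatment.

\begin{remark}
The reader may wish to compare our conventions with the table
in~\cite[Section~3]{MR}, which lists the action of the cycle $(0123)$.
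Put $(x,y,z):=(x_1,x_2,x_3)$ and omit the dots. Adding $1$ modulo $4$ to
all the labels, starting from $(12|30)$, $(32|10)$, $(23|10)$ and
$(31|20)$, produces the four orbits
\begin{gather*}
(xy)z\leftrightarrow x(yz),\qquad (zy)x\leftrightarrow z(yx),\\
(yz)x\mapsto(yx)z\mapsto x(zy)\mapsto z(xy)\mapsto(yz)x,\\
(zx)y\mapsto y(zx)\mapsto y(xz)\mapsto(xz)y\mapsto(zx)y.
\end{gather*}
These are the twelve entries of that table.
\end{remark}

\begin{remark}
Formula~(\ref{eq:main}) also explains the fact that was read off
in~\cite{MR} from the lists of irreducibles. It identifies the projection
$\frac12(1+\lambda)$ with the averaging operator $\frac14\sum_{h\in H}h$.
So $\Gamma_+(E)(3)$ is the space of $H$-invariants, while
$\Gamma_-(E)(3)$ contains no non-zero $H$-invariant. Two such
representations cannot share an irreducible factor.
\end{remark}

\section{A partial converse and counterexamples}
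\label{sec:more}

A dihedral operad need not be cyclic quadratic~\cite[Example~19]{MR}. It
is so, however, when $\lambda$ fixes the relations pointwise.

\begin{corollary}
Let $\calP=\Gamma(E)/(R)$ be a quadratic operad with one operation. If
$\lambda u=u$ for each $u\in R$, then $\calP$ is cyclic quadratic.
\end{corollary}

\begin{proof}
For $u\in R$, formula~(\ref{eq:main}) gives $u=\frac14\sum_{h\in H}uh$, so
$H$ fixes $u$. Since $H$ is transitive on $\{0,1,2,3\}$, the subgroups $H$
and $\Sigma_3$ generate $\Sp_3$, and both preserve $R$.
\end{proof}

For a commutative or anticommutative product, $\lambda$ is the identity in
arity~$3$. All quadratic operads generated by one such product are thus
cyclic quadratic, which recovers~\cite[Proposition~3.6]{GK}.

Let us finally check that none of the hypotheses of
Theorem~\ref{thm:main} can be dropped. The first example shows that the
division by $2$ in~(\ref{eq:main}) is unavoidable.

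\begin{example}
\label{ex:two}
Let $\KK$ have characteristic $2$ and let $E=\KK[\Sigma_2]$. The symbols
$(ab|cd)$, taken modulo $(ab|cd)=(cd|ab)$, are the twelve monomials
forming a basis of $\Gamma(E)(3)$. The rule
\[
f(ab|cd):=e_a+e_c
\]
therefore defines a $\Sp_3$-equivariant map from $\Gamma(E)(3)$ to the
permutation representation with basis $e_0,e_1,e_2,e_3$. With
$R:=\ker f$, the operad $\Gamma(E)/(R)$ is cyclic quadratic. For the
elements
\[
J=(12|30)+(23|10)+(31|20)
\quad\mbox{ and }\quad
\lambda J=(21|03)+(32|01)+(13|02)
\]
of Example~\ref{ex:one} we get
\[
f(J)=2(e_1+e_2+e_3)=0
\quad\mbox{ and }\quad
f(\lambda J)=3e_0+e_1+e_2+e_3\neq0.
\]
So $J\in R$ but $\lambda J\notin R$, and the operad is not dihedral.
\end{example}

\begin{example}
One cannot replace `cyclic quadratic' by `cyclic and quadratic', a
distinction drawn in~\cite[Remark~15]{MR}. In characteristic $0$, the
quadratic operad for Novikov algebras admits a cyclic
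structure~\cite[Proposition~2.4]{BDLW}, in which the $3$-cycles act
non-trivially on $E$. One of its axioms is
$(x\cdot y)\cdot z=(x\cdot z)\cdot y$. The opposite identity
$z\cdot(y\cdot x)=y\cdot(z\cdot x)$ fails in the Novikov algebra $\KK[s]$
with the product $p\cdot q:=p\,\frac{dq}{ds}$, because for $x=y=s$ and
$z=1$ its two sides are $1$ and $0$. This operad is thus not dihedral.
\end{example}

The assumption that there is one operation entered through the equality
$(ab|cd)=(cd|ab)$, which needs the same product on both sides of the
form. A cyclic quadratic operad with two operations that is not dihedral
is given in~\cite[Example~21]{MR}.

\end{document}
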